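\documentclass[twoside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\blank}{{\textup{--}}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\PP}{\mathbb P^{>0}}
\newcommand{\UU}{\mathbb U}
\DeclareMathOperator*{\colim}{colim}
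\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Fun}{Fun}
\let\phi=\varphi
\let\setminus=\smallsetminus

\title{A short proof of the global Basterra--Mandell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lenz and Stahlhauer identified the global stabilization of the augmented commutative algebras over a flat ultra-commutative ring spectrum $R$ with the $R$-modules, thereby characterizing global topological Andr\'e-Quillen cohomology by a universal property. We give a short proof of their theorem, which does not require $R$ to be flat. The main tool is a \emph{detection functor} that preserves strictly commutative multiplications. It reduces the theorem to counting fixed points in a representation sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Structured multiplications on spectra are rarely constructed by hand. More often they are produced by obstruction theory, and for commutative ring spectra the obstructions lie in Basterra's \emph{topological Andr\'e-Quillen cohomology} \cite{basterra}. This theory is defined by a formula borrowed from algebra: given an augmented commutative $R$-algebra, one takes the augmentation ideal $I$ and then the derived indecomposables $Q$. Basterra and Mandell \cite{BM} explained why this is the right formula. They showed that $R$-modules are the stabilization of augmented commutative $R$-algebras, with $\cat LQ\circ\cat RI$ playing the role of the suspension spectrum functor.

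In \emph{global homotopy theory} \cite{schwede}, where all finite groups act at once, commutative ring spectra are replaced by \emph{ultra-commutative} ones. Inverting the circle is then no longer enough. To formulate the correct notion of stability, Lenz and Stahlhauer \cite{LS} introduced \emph{global model categories}, which record an $H$-global homotopy theory for every finite group $H$. They constructed a \emph{global stabilization} that inverts the spheres $S^B$ for all $H$ and all finite $H$-sets $B$. For flat $R$, the following is their main result.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{introthm:main}
Let $G$ be a finite group and $R$ any $G$-global ultra-commutative ring spectrum. Then the $R$-modules form the global stabilization of the augmented commutative $R$-algebras. On homotopy categories, the universal left adjoint is the abelianization functor $\cat LQ\circ\cat RI$.
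\end{introthm}

The purpose of this note is to give a short proof.

\subsection*{A multiplicative detection functor}
Augmented algebras can be traded for non-unital commutative algebras, or \emph{NUCAs}. The theorem then comes down to one assertion: for a cofibrant module $M$, the projections
\[
\bigvee_{n\ge1}(S^A\wedge M)^{\wedge_Rn}/\Sigma_n\longrightarrow S^A\wedge M
\]
from a free NUCA to a NUCA with zero multiplication form a stable equivalence of spectrum objects as the finite set $A$ varies. The difficulty is that stable equivalences are defined by a Bousfield localization carried out among NUCAs. It is not clear that they can be recognized on underlying modules, or one group at a time.

The proof in \cite[Section~7]{LS} identifies the stable model structure on spectra of NUCAs with a transferred one. It uses filtrations of pushouts of NUCAs and of symmetric powers, several cell inductions, and the homotopy invariance of an external smash product. The last of these rests on the analysis of spectra of global spaces in \cite[Section~4]{LS}. We replace all of this by the following criterion, in which $[\,{,}\,]^H$ denotes maps in the $H$-equivariant stable homotopy category.

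\begin{introthm}[see Theorem~\ref{thm:detection}]\label{introthm:detection}
A map of spectrum objects in NUCAs is a stable equivalence if it induces isomorphisms on the groups
\[
\colim_{B}\,[S^B\wedge\mathbb S^k,\phi^*X(A\amalg B)]^H
\]
for all homomorphisms $\phi\colon H\to G$ of finite groups, all finite $H$-sets $A$, and all $k\in\mathbb Z$. Here $B$ runs through the finite $H$-subsets of a complete $H$-set universe.
\end{introthm}

The proof uses that a NUCA is itself a symmetric spectrum, so that its own level can serve as the loop coordinate. The formula
\[
(\Phi X)(A)(B)=\Omega^BX(A\amalg B)(B)
\]
involves no colimit and no choice of a group, and it takes spectra of NUCAs to spectra of NUCAs. Yet for level fibrant $X$ the na\"ive homotopy groups of $(\Phi X)(A)$ are the above colimits, for all $H$ simultaneously. Theorem~\ref{introthm:detection} follows by a retract argument. For the summands with $n\ge2$ above, the colimits vanish because a certain equivariant spectrum is contractible in every level.

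\subsection*{Related work}
The strategy of showing that higher symmetric powers vanish stably is that of Basterra and Mandell, and it is also the strategy of \cite{LS}. For non-equivariant generalizations see \cite[Section~7.3.4]{HA} and \cite{HNP}. The retract argument is the one by which Hovey, Shipley, and Smith show that $\pi_*$-isomorphisms are stable equivalences \cite[Theorem~3.1.11]{HSS}. The term `detection functor' and the use of diagrams indexed by injections come from Shipley \cite{shipley}. Kro \cite{kro} uses the level of an orthogonal spectrum as a loop coordinate to build a symmetric monoidal fibrant replacement.

The expression $\Omega^BX(B)(B)$ already appears in \cite[Section~4]{LS}, where it serves to compute the stabilization of global spaces. Our final dimension count is likewise a variant of one in \cite[Subsection~7.2]{LS}. The new step is to use this diagonal as a multiplicative endofunctor, and hence as a test for stable equivalences of algebras. For $\infty$-categorical accounts of global stabilization, and of how it differs from stabilizing each group separately, see \cite{linskens,BL}.

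\subsection*{Outline}
Section~\ref{sec:reminder} recalls the setting. From \cite{LS} we take only the definitions, and the model structures and Quillen adjunctions needed to state Theorem~\ref{introthm:main}. Section~\ref{sec:stability} contains some formal facts, mostly known from \cite{LS}, which we reprove so as not to depend on them. In Section~\ref{sec:main} we reduce Theorem~\ref{introthm:main} to the above assertion about free NUCAs. Section~\ref{sec:nucas} contains the new argument: there we prove Theorem~\ref{introthm:detection} and deduce that assertion.

\section{A reminder on global model categories}\label{sec:reminder}
All groups in this note are finite. We will use the following criterion and its dual \cite[Corollary~1.3.16]{hovey}: a Quillen adjunction is a Quillen equivalence if and only if the right adjoint reflects weak equivalences between fibrant objects and the derived unit is a weak equivalence.

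\subsection{Equivariant and global spectra}
A \emph{spectrum} is a symmetric spectrum of simplicial sets. We view it as an $\cat{SSet}_*$-enriched functor on the category $\bm\Sigma$ of finite sets with $\bm\Sigma(A,B)=\bigvee_{i\colon A\hookrightarrow B}S^{B\setminus i(A)}$. An \emph{$H$-spectrum} is a spectrum $X$ with an action of $H$. If $H$ also acts on $A$ and $B$, then $X(A)$, $S^B\wedge X$, $\Omega^BX$, and $\sh^BX=X(\blank\amalg B)$ always carry the diagonal action.

Let $\mathcal U_H$ be a complete $H$-set universe, i.e.\ a countable $H$-set containing infinitely many copies of each orbit. Let $s(\mathcal U_H)$ be its poset of finite $H$-subsets. For $m\ge0$ and $\bm m=\{1,\dots,m\}$, the \emph{na\"ive homotopy groups} of $X$ are
\[
\pi_m^HX=\colim_{C\in s(\mathcal U_H)}[S^{C\amalg\bm m},|X(C)|]^H_*,\qquad
\pi_{-m}^HX=\colim_{C\in s(\mathcal U_H)}[S^{C},|X(C\amalg\bm m)|]^H_*,
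\]
where $[\,{,}\,]^H_*$ denotes based equivariant homotopy classes. A \emph{$\ul\pi_*$-isomorphism} is a map inducing bijections on $\pi_k^L$ for all $L\subset H$ and $k\in\mathbb Z$. We need the following basic facts from \cite[Theorems~3.36 and~4.8, Propositions~4.2, 4.9, and~6.2]{hausmann}.

\begin{thm}[Hausmann]\label{thm:hausmann}
The \emph{$H$-equivariant projective model structure} on $H$-spectra has the following properties.
\begin{enumerate}
\item $X$ is fibrant if and only if, for all $L\subset H$ and all finite $L$-sets $A,B$, the simplicial set $X(A)^L$ is Kan and $X(A)^L\to(\Omega^BX(A\amalg B))^L$ is a weak equivalence.
\item Every $\ul\pi_*$-isomorphism is a weak equivalence.
\item Wedges preserve weak equivalences. For every finite $H$-set $B$ so does $S^B\wedge\blank$, and $S^B\wedge\blank\dashv\Omega^B$ is a Quillen equivalence.
\item The sphere spectrum is compact in the triangulated homotopy category.
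\end{enumerate}
\end{thm}

Hausmann also treats spectra of topological spaces. There (2) holds as well, and geometric realization induces an equivalence of homotopy categories.

We write $[\,{,}\,]^H$ for maps in the homotopy category and $\hat\pi_k^HX=[\mathbb S^k,X]^H$ for the \emph{true} homotopy groups. For fibrant $X$ these agree naturally with the na\"ive ones. Fibrant replacement therefore gives a natural map $\pi_k^HX\to\hat\pi_k^HX$ for every $X$.

A map $f$ of $G$-spectra is a \emph{$G$-global weak equivalence} if $\phi^*f$ is an $H$-equivariant weak equivalence for every homomorphism $\phi\colon H\to G$ \cite{lenz}. These are the weak equivalences of the \emph{positive projective $G$-global model structure} \cite[Subsection~5.1]{LS}. It is proper, with generating cofibrations
\begin{equation}\label{eq:generators}
\big(\bm\Sigma(C,\blank)\wedge_\phi G_+\big)\wedge(\partial\Delta^m\hookrightarrow\Delta^m)_+
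\qquad(C\ne\varnothing,\ H\subset\Sigma_C,\ \phi\colon H\to G).
\end{equation}
We call its fibrant objects \emph{globally fibrant}. These are the $X$ such that $(\phi^*X)(A)^H$ is Kan and $(\phi^*X)(A)^H\to(\Omega^B(\phi^*X)(A\amalg B))^H$ is a weak equivalence for every $\phi\colon H\to G$, every \emph{non-empty faithful} finite $H$-set $A$, and every finite $H$-set $B$. This condition is preserved by restriction along any homomorphism and by $\Omega^C$ for any finite $G$-set $C$.

\subsection{Global model categories and spectrum objects}
A \emph{global model category} $\ul\sC$ \cite[Section~2]{LS} is a simplicial category $\sC$ together with a \emph{projective} and a \emph{flat} model structure on the category $H\text-\sC$ of $H$-objects, for each $H$. We only need some of the axioms. Both structures are combinatorial, simplicial, and left proper. They have the same weak equivalences, and flat fibrations are projective fibrations. Restriction along any homomorphism preserves weak equivalences, projective fibrations, and flat cofibrations; along an injective one it also preserves projective cofibrations and flat fibrations. \emph{Unless we say otherwise, we use the projective structures.} Each $H\text-\sC$ is again a global model category, called a \emph{shift} of $\ul\sC$.

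A \emph{global Quillen adjunction} is a simplicial adjunction that is Quillen on $H$-objects for both structures and all $H$. \emph{Global Quillen equivalences} are defined analogously. If $\sC$ is pointed, then every finite $H$-set $B$ gives a Quillen adjunction $S^B\wedge\blank\dashv\Omega^B$ on $H\text-\sC$ for both structures. One calls $\ul\sC$ \emph{stable} if all of these are Quillen equivalences. Shifts of a stable global model category are clearly stable.

\begin{constr}[{\cite[Subsection~3.3]{LS}}]
For pointed $\sC$, let $\Sp(\sC)$ be the category of $\cat{SSet}_*$-enriched functors $\bm\Sigma\to\sC$. In general, put $\Sp(\sC)=\Sp(\sC_*)$. In the projective or flat \emph{level model structure}, a map $f$ is a weak equivalence or fibration if each $f(A)$ is one in the corresponding structure on $\Sigma_A\text-\sC$. The generating cofibrations are the maps $\bm\Sigma(A,\blank)\wedge_{\Sigma_A}i$ for generating cofibrations $i$ of $\Sigma_A\text-\sC$. In a level $B\supset A$, such a map is induced from $S^{B\setminus A}\wedge i$ along $\Sigma_A\times\Sigma_{B\setminus A}\subset\Sigma_B$. Hence flat cofibrations are flat cofibrations in each level.

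An object $X$ is a \emph{global $\Omega$-spectrum} if $X(A)\to\cat R\Omega^BX(A\amalg B)$ is a weak equivalence in $H\text-\sC$ for all $H$ and all finite $H$-sets $A,B$. We equip $\Sp(\sC)$ with the left Bousfield localizations of the level structures whose fibrant objects are the level fibrant global $\Omega$-spectra, and we call their weak equivalences \emph{stable equivalences}. Doing this for all shifts gives a global model category $\ul\Sp(\ul\sC)$.

Global Quillen adjunctions prolong levelwise to spectrum objects. Moreover, $\Omega^\infty X=X(\varnothing)$ defines a global right Quillen functor $\ul\Sp(\ul\sC)\to\ul\sC$, natural in global right Quillen functors. For pointed $\sC$ its left adjoint is $(\Sigma^\infty X)(A)=S^A\wedge X$.
\end{constr}

As for any left Bousfield localization, the homotopy category of $\Sp(\sC)$ is equivalent to the full subcategory of the level homotopy category on the global $\Omega$-spectra. A map $f$ is a stable equivalence if and only if $[f,W]$ is bijective for each global $\Omega$-spectrum $W$, where $[\,{,}\,]$ denotes maps in the level homotopy category.

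\subsection{Modules and algebras}
From now on, $R$ is a \emph{$G$-global ultra-commutative ring spectrum}, i.e.\ a commutative monoid in $G$-spectra. We write $\sM$, $\sN$, and $\sA$ for the categories of $R$-modules, non-unital commutative $R$-algebras, and augmented commutative $R$-algebras in $G$-spectra.

All three are pointed global model categories \cite[Section~5]{LS}. The weak equivalences and projective fibrations of $H$-objects are created in the positive projective $(H\times G)$-global model structure. Thus shifting by $H$ amounts to replacing $G$ by $H\times G$, with $H$ acting trivially on $R$. The generating cofibrations of $\sM$ are obtained by smashing \eqref{eq:generators} with $R$. Cotensors in $\sM$ and $\sN$, and tensors in $\sM$, are formed in spectra. There are global Quillen adjunctions
\[
\PP\colon\ul\sM\rightleftarrows\ul\sN:\!\UU,\qquad
Q\colon\ul\sN\rightleftarrows\ul\sM:\!Z,\qquad
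K\colon\ul\sN\rightleftarrows\ul\sA:\!I.
\]
Here $\UU$ forgets the multiplication and $\PP M=\bigvee_{n\ge1}M^{\wedge_Rn}/\Sigma_n$. The functor $Z$ equips a module with the zero multiplication, and $Q$ takes indecomposables. Finally, $KJ=R\vee J$, and $I$ takes the strict fiber of the augmentation.

\section{Global stability}\label{sec:stability}
\subsection{Two formal properties of spectrum objects}
Both of the following lemmas appear in \cite[Section~3]{LS}, the first one with the same proof.

\begin{lemma}\label{lemma:stable}
Let $\ul\sC$ be stable. Then $\Sigma^\infty X$ is a global $\Omega$-spectrum for every cofibrant $X\in\sC$, and $\Sigma^\infty\dashv\Omega^\infty$ is a global Quillen equivalence.
\end{lemma}
\begin{proof}
For finite $H$-sets $A,B$, the object $S^A\wedge X$ is cofibrant in the flat structure on $H\text-\sC$. So the derived adjoint structure map of $\Sigma^\infty X$ is a derived unit of the Quillen equivalence $S^B\wedge\blank\dashv\Omega^B$, which proves the first claim. A level fibrant replacement of $\Sigma^\infty X$ is therefore fibrant, and the derived unit of $\Sigma^\infty\dashv\Omega^\infty$ is a weak equivalence.

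If $f$ is a map of fibrant spectrum objects and $f(\varnothing)$ is a weak equivalence, then so is $\Omega^Af(A)$ in $\Sigma_A\text-\sC$, and hence so is $f(A)$ by stability. Thus $\Sigma^\infty\dashv\Omega^\infty$ is a Quillen equivalence. The same applies to all shifts.
\end{proof}

\begin{lemma}\label{lemma:invariance}
If $F\colon\ul\sC\rightleftarrows\ul\sD:\!V$ is a global Quillen equivalence, then so is $\Sp(F)\dashv\Sp(V)$.
\end{lemma}
\begin{proof}
Assume first that $\sC$ and $\sD$ are pointed. By shifting, it suffices to treat the trivial group. Let $X$ be cofibrant and $Y$ fibrant in the flat level structures. They are then so in each level, and hence $FX\to Y$ is a level weak equivalence if and only if its adjoint is. So $\Sp(V)$ derives to an equivalence of level homotopy categories. The functor $V$ commutes with $\Omega^B$, and it preserves and reflects weak equivalences between projectively fibrant objects. Hence $Y$ is a global $\Omega$-spectrum if and only if $VY$ is, and the equivalence restricts to global $\Omega$-spectra.

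For the general case it remains to see that $\sC_*\rightleftarrows\sD_*$ is a Quillen equivalence, and likewise for all shifts. Let $C\to*$ be a cofibrant replacement in $\sC$. The adjoint map $FC\to*$ is a weak equivalence. As cofibrant objects of $C/\sC$ are cofibrant in $\sC$, the adjunction $C/\sC\rightleftarrows FC/\sD$ is a Quillen equivalence. In a left proper model category, weak equivalences induce Quillen equivalences of undercategories \cite[Proposition~2.7]{rezk}, so the claim follows by $2$-out-of-$3$.
\end{proof}

\subsection{Modules and augmented algebras}
The next lemma says that globally fibrant spectra are good enough for equivariant computations.

\begin{lemma}\label{lemma:fibrant}
Let $Y$ be a globally fibrant $H$-spectrum and $B$ a finite $H$-set. Then the evaluation $\ev\colon S^B\wedge\Omega^BY\to Y$ is an $H$-global weak equivalence. Moreover, for every $k\in\mathbb Z$ both maps
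\[
\pi_k^H(\Omega^BY)\longrightarrow\hat\pi_k^H(\Omega^BY)\xrightarrow{\ g\,\mapsto\,\ev\circ(S^B\wedge g)\ }[S^B\wedge\mathbb S^k,Y]^H
\]
are bijective.
\end{lemma}
\begin{proof}
Let $F$ be a free $H$-orbit and $Y'=\Omega^F\sh^FY$. For $L\subset H$ and any finite $L$-set $A$, the $L$-set $A\amalg F$ is non-empty and faithful. So $Y'$ is $H$-equivariantly fibrant by Theorem~\ref{thm:hausmann}(1). If $A$ itself is non-empty and faithful, then the adjoint structure map $Y(A)\to Y'(A)$ is a weak equivalence of fibrant $L$-simplicial sets. By cofinality, $Y\to Y'$ and $\Omega^BY\to\Omega^BY'$ are $\ul\pi_*$-isomorphisms. Thus the latter is an equivariant fibrant replacement, and the first map in the statement is bijective.

By Theorem~\ref{thm:hausmann}(3), $\ev$ is an $H$-equivariant weak equivalence for $Y'$, and hence also for $Y$. This shows that the second map is bijective. Applying the same argument to all restrictions of $Y$ shows that $\ev$ is an $H$-global weak equivalence.
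\end{proof}

\begin{prop}\label{prop:modules}
The global model category $\ul\sM$ is stable, and $K\dashv I$ is a global Quillen equivalence.
\end{prop}
\begin{proof}
The functor $S^B\wedge\blank$ preserves and reflects equivariant weak equivalences by Theorem~\ref{thm:hausmann}(3), so it preserves and reflects weak equivalences in $H\text-\sM$. Its derived counit is a weak equivalence by Lemma~\ref{lemma:fibrant}. This proves stability.

For the second claim we follow \cite[Subsection~6.1]{LS}. Let $S\in H\text-\sA$ be fibrant, so that $S\to R$ is a fibration of $(H\times G)$-global spectra. This model category is right proper, and it is stable by the above for $R=\mathbb S$. So $IS\to S\to R$ is part of a distinguished triangle. The unit splits this triangle, and therefore $R\vee IS\to S$ is a weak equivalence. A map $J\to IS$ is a weak equivalence if and only if $R\vee J\to R\vee IS$ is, since weak equivalences are closed under wedges and retracts. By $2$-out-of-$3$, this holds if and only if the adjoint map $KJ\to S$ is a weak equivalence.
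\end{proof}

\section{Modules as the global stabilization}\label{sec:main}
Let $\cat{GM}$ be the category of global model categories and global right Quillen functors, localized at the global Quillen equivalences. Its opposite is called $\cat{GLOBMOD}$ in \cite{LS}. We can now state the main theorem, which for flat $R$ is that of \cite[Subsection~6.4]{LS}.

\begin{thm}\label{thm:main}
For every $G$-global ultra-commutative ring spectrum $R$, the global Quillen adjunctions
\begin{align*}
\Sigma^\infty\colon\ul\sM&\rightleftarrows\ul\Sp(\ul\sM):\!\Omega^\infty,\\
\Sp(Q)\colon\ul\Sp(\ul\sN)&\rightleftarrows\ul\Sp(\ul\sM):\!\Sp(Z),\\
\Sp(K)\colon\ul\Sp(\ul\sN)&\rightleftarrows\ul\Sp(\ul\sA):\!\Sp(I)
\end{align*}
are global Quillen equivalences, and so is $\Sp(\PP)\dashv\Sp(\UU)$.

Moreover, $t=I^{-1}\circ Z\colon\ul\sM\to\ul\sA$ is the universal map in $\cat{GM}$ from a stable global model category: composition with $t$ is a bijection $\cat{GM}(\ul\sD,\ul\sM)\to\cat{GM}(\ul\sD,\ul\sA)$ for every stable $\ul\sD$. On homotopy categories, $t$ is right adjoint to $\Ab_{R/R}=\cat LQ\circ\cat RI$.
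\end{thm}

For a module $M$, the identity of $M=\UU\Omega^\infty\Sp(Z)\Sigma^\infty M$ is adjoint to a map
\[
\theta\colon\Sigma^\infty\PP M\longrightarrow\Sp(Z)\Sigma^\infty M
\]
in $\Sp(\sN)$. The one non-formal input to Theorem~\ref{thm:main} is the following.

\begin{thm}\label{thm:free}
If $M\in\sM$ is cofibrant, then $\theta$ is a stable equivalence.
\end{thm}

We prove this in the next section. First we explain how it implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first and third adjunctions are global Quillen equivalences by Proposition~\ref{prop:modules} and Lemmas~\ref{lemma:stable} and~\ref{lemma:invariance}. Since $\UU Z$ is the identity, the second one will follow once we have dealt with $\Sp(\UU)$. As $G$ is arbitrary, it suffices to consider the trivial shift. By $2$-out-of-$3$, it is then enough to show that
\[
\Sigma^\infty\PP\colon\sM\rightleftarrows\Sp(\sN):\!\Omega^\infty\Sp(\UU)
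\]
is a Quillen equivalence. The functor $\Sp(\UU)$ preserves and reflects level weak equivalences, level fibrant objects, and global $\Omega$-spectra. Together with Lemma~\ref{lemma:stable}, this shows that the right adjoint reflects weak equivalences between fibrant objects.

Now let $M$ be cofibrant and choose a level fibrant replacement $j\colon\Sp(Z)\Sigma^\infty M\to Y$. The underlying spectrum of modules of $Y$ is level equivalent to $\Sigma^\infty M$, so $Y$ is fibrant by Lemma~\ref{lemma:stable}. By Theorem~\ref{thm:free}, $j\theta$ is thus a fibrant replacement of $\Sigma^\infty\PP M$. The derived unit at $M$ is the adjoint of $j\theta$, which is the weak equivalence $j(\varnothing)\colon M\to\UU Y(\varnothing)$.

It remains to discuss $t$. By Lemma~\ref{lemma:invariance}, $\ul\Sp$ descends to an endofunctor of $\cat{GM}$, with a natural transformation $\Omega^\infty$ to the identity. This transformation is invertible at $\ul\sM$ and at $\ul\sD$ by Lemma~\ref{lemma:stable}, and we have just shown that $\ul\Sp(t)$ is invertible. By naturality,
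\[
g\longmapsto\Omega^\infty_{\sM}\circ\ul\Sp(t)^{-1}\circ\ul\Sp(g)\circ(\Omega^\infty_{\sD})^{-1}
\]
is then inverse to composition with $t$. Finally, $t$ induces $(\cat RI)^{-1}\circ\cat RZ$ on homotopy categories, whose left adjoint is $\cat LQ\circ\cat RI$.
\end{proof}

\section{The stabilization of free NUCAs}\label{sec:nucas}
\subsection{The detection functor}
Let $\mathbb I$ be the category of finite sets and injections.

\begin{constr}\label{constr:diagonal}
Let $B\mapsto Y_B$ be a functor from $\mathbb I$ to $G$-spectra. Its \emph{diagonal} is the $G$-spectrum $(dY)(B)=Y_B(B)$. The structure map for an injection $i\colon B\to C$ is
\[
S^{C\setminus i(B)}\wedge Y_B(B)\longrightarrow Y_B(C)\xrightarrow{\,Y_i\,}Y_C(C).
\]
The maps $Y_\varnothing(B)\to Y_B(B)$ define a natural map $Y_\varnothing\to dY$, which is the identity for constant diagrams. As cotensors of spectra are levelwise, $d$ commutes with them.

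A map of spectra $Y\wedge Y'\to Y''$ is the same as a family of maps $Y(B)\wedge Y'(C)\to Y''(B\amalg C)$ that is natural in $B,C\in\bm\Sigma$. So a pairing of diagrams $\mu_D\colon Y_D\wedge Y'_D\to Y''_D$, natural in $D\in\mathbb I$, induces $dY\wedge dY'\to dY''$ via
\[
Y_B(B)\wedge Y'_C(C)\longrightarrow Y_{B\amalg C}(B)\wedge Y'_{B\amalg C}(C)\xrightarrow{\,\mu_{B\amalg C}\,}Y''_{B\amalg C}(B\amalg C).
\]
This makes $d$ lax symmetric monoidal. Indeed, by naturality of the pairings, any iterated product of simplices from levels $B_1,\dots,B_r$ is computed by moving them to the index $B_1\amalg\dots\amalg B_r$ and multiplying there. This description is independent of the bracketing, and it is compatible with permuting the $B_i$.

Since $d$ takes the constant diagram $R$ to $R$, it lifts to a functor $\Fun(\mathbb I,\sN)\to\sN$. The map $Y_\varnothing\to dY$ and the identifications $d(\Omega^CY)=\Omega^C(dY)$ respect the multiplications and the $R$-actions. We can therefore apply $d$ to each level and each adjoint structure map of a diagram of spectrum objects. This gives $d\colon\Fun(\mathbb I,\Sp(\sN))\to\Sp(\sN)$.
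\end{constr}

\begin{constr}
Let $X\in\Sp(\sN)$. The objects $\Omega^B\sh^BX=\Omega^BX(\blank\amalg B)$ form an $\mathbb I$-diagram in $\Sp(\sN)$, in which $i\colon B\to C$ acts by the adjoint structure map
\begin{equation}\label{eq:transition}
\Omega^BX(A\amalg B)\longrightarrow\Omega^B\Omega^{C\setminus i(B)}X(A\amalg C)\cong\Omega^CX(A\amalg C).
\end{equation}
We define $\Phi X\in\Sp(\sN)$ to be its diagonal. The value of the diagram at $\varnothing$ is $X$, so we obtain a natural map $\iota\colon X\to\Phi X$.
\end{constr}

\begin{defi}
Let $X$ be a spectrum object in $\sM$ or $\sN$. For a homomorphism $\phi\colon H\to G$, a finite $H$-set $A$, and $k\in\mathbb Z$, we put
\[
\Pi_k^\phi(X;A)=\colim_{B\in s(\mathcal U_H)}[S^B\wedge\mathbb S^k,\phi^*X(A\amalg B)]^H.
\]
The transition map for $B\subset C$ smashes with $S^{C\setminus B}$ and composes with the structure map of $X$. A \emph{$\Pi_*$-isomorphism} is a map inducing isomorphisms on all of these groups.
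\end{defi}

A homomorphism $H\to\Sigma_A\times G$ is an action of $H$ on $A$ together with a homomorphism $\phi\colon H\to G$. Hence $f$ is a level weak equivalence if and only if $\phi^*f(A)$ is an $H$-equivariant weak equivalence for all such $\phi$ and $A$. In particular, level weak equivalences are $\Pi_*$-isomorphisms.

\begin{lemma}\label{lemma:homotopy-groups}
For level fibrant $X\in\Sp(\sN)$ there are natural bijections
\[
\pi_k^H\big(\phi^*(\Phi X)(A)\big)\cong\colim_{B\in s(\mathcal U_H)}\pi_k^H\big(\Omega^B\phi^*X(A\amalg B)\big)\cong\Pi_k^\phi(X;A).
\]
Under the first of these, $\iota$ induces the canonical map from the term $B=\varnothing$.
\end{lemma}
\begin{proof}
Put $Y_B=\Omega^B\phi^*X(A\amalg B)$, so that $\phi^*(\Phi X)(A)=dY$. The diagonal is cofinal in $s(\mathcal U_H)\times s(\mathcal U_H)$, so for $m\ge0$ we get
\begin{align*}
\pi_m^H(dY)&\cong\colim_{B,C}\,[S^{C\amalg\bm m},|Y_B(C)|]^H_*\cong\colim_B\pi_m^H(Y_B),\\
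\pi_{-m}^H(dY)&\cong\colim_{B,C}\,[S^C,|Y_{B\amalg\bm m}(C\amalg\bm m)|]^H_*\cong\colim_B\pi_{-m}^H(Y_{B\amalg\bm m}).
\end{align*}
The sets $B\amalg\bm m$ are cofinal among the finite $H$-subsets of $\mathcal U_H\amalg\bm m\cong\mathcal U_H$. This gives the first bijection and the description of $\iota$.

The $H$-spectrum $\phi^*X(A\amalg B)$ is restricted from a globally fibrant $(\Sigma_{A\amalg B}\times G)$-spectrum, so it is globally fibrant. Lemma~\ref{lemma:fibrant} therefore identifies $\pi_k^H(Y_B)$ with $[S^B\wedge\mathbb S^k,\phi^*X(A\amalg B)]^H$. These identifications respect the transition maps, because \eqref{eq:transition} is adjoint to evaluation followed by the structure map of $X$.
\end{proof}

\begin{thm}\label{thm:detection}
Every $\Pi_*$-isomorphism in $\Sp(\sN)$ is a stable equivalence.
\end{thm}
\begin{proof}
Let $X\to rX$ be a functorial level fibrant replacement and put $\Psi=\Phi r$. We again write $\iota$ for the composite $X\to rX\to\Psi X$. Lemma~\ref{lemma:homotopy-groups} and Theorem~\ref{thm:hausmann}(2) have two consequences.
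\begin{enumerate}
\item $\Psi$ takes $\Pi_*$-isomorphisms to level weak equivalences. In particular, $\Psi$ and $\iota$ descend to the level homotopy category.
\item If $W$ is a global $\Omega$-spectrum, then $\iota_W$ is a level weak equivalence. Indeed, all transition maps in the colimit defining $\Pi_k^\phi(W;A)$ are then bijective.
\end{enumerate}
Let $W$ be a global $\Omega$-spectrum and consider the maps
\[
[X,W]\xrightarrow{\ g\,\mapsto\,\iota_W^{-1}\circ\Psi g\ }[\Psi X,W]\xrightarrow{\ h\,\mapsto\,h\circ\iota_X\ }[X,W]
\]
of hom sets in the level homotopy category. They are natural in $X$, and their composite is the identity by naturality of $\iota$. If $f$ is a $\Pi_*$-isomorphism, then $[f,W]$ is thus a retract of the bijection $[\Psi f,W]$. So $[f,W]$ is bijective for every such $W$, and $f$ is a stable equivalence.
\end{proof}

\begin{rk}
We did not need $\Psi X$ to be a global $\Omega$-spectrum, nor $\iota$ to be a stable equivalence. The point is only that $\Psi$ takes values in spectra of NUCAs, while its homotopy groups can be computed without reference to the multiplication.
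\end{rk}

\subsection{The higher symmetric powers vanish}
We begin with a familiar consequence of positivity, cf.\ \cite[Proposition~7.7*]{harper}.

\begin{lemma}\label{lemma:free}
If $M\in\sM$ is cofibrant, then $\Sigma_n$ acts freely away from the basepoint on each level of $M^{\wedge_Rn}$.
\end{lemma}
\begin{proof}
We may ignore the $G$-action, and by passing to retracts we may assume that $M$ is a cell complex. Fix a simplicial degree $q$. Then $R_q$ is a commutative monoid in symmetric sequences of pointed sets under the convolution product $\otimes$, and $M_q$ is a module over it.

By \eqref{eq:generators}, each generating cofibration is in degree $q$ the inclusion of a wedge summand whose complement is a free module on a symmetric sequence that is trivial at $\varnothing$. Hence $M_q\cong R_q\otimes N$ with $N(\varnothing)=*$, and
\[
(M^{\wedge_Rn})_q(D)\cong\bigvee_{D=D_0\amalg D_1\amalg\dots\amalg D_n}R_q(D_0)\wedge N(D_1)\wedge\dots\wedge N(D_n).
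\]
Only summands with $D_1,\dots,D_n$ all non-empty are non-trivial, and $\Sigma_n$ permutes these freely.
\end{proof}

For a module $M$ and $n\ge1$, define $P_n\in\Sp(\sM)$ by $P_n(A)=(S^A\wedge M)^{\wedge_Rn}/\Sigma_n$, with structure maps induced by the diagonals $S^B\to(S^B)^{\wedge n}$.

\begin{prop}\label{prop:vanishing}
If $M$ is cofibrant and $n\ge2$, then $\Pi_k^\phi(P_n;A)=0$ for all $\phi\colon H\to G$, all finite $H$-sets $A$, and all $k\in\mathbb Z$.
\end{prop}
\begin{proof}
We pass to geometric realizations. Let $W$ be the $(H\times\Sigma_n)$-spectrum $|(S^A\wedge\phi^*M)^{\wedge_Rn}|$. By Lemma~\ref{lemma:free}, $\Sigma_n$ acts freely on its levels away from the basepoint.

Let $V\subset\mathbb R^n$ be the $\Sigma_n$-representation of vectors with coordinate sum zero, and put $V[B]=V\otimes\mathbb R^B$. Splitting off the diagonal gives $\mathbb R^n\otimes\mathbb R^B=\mathbb R^B\oplus V[B]$, and hence
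\[
|\phi^*P_n(A\amalg B)|\cong S^B\wedge T_B,\qquad T_B=(S^{V[B]}\wedge W)/\Sigma_n.
\]
Under these isomorphisms, the structure map for $B\subset C$ is the smash product of $S^{C\setminus B}\wedge S^B\cong S^C$ with the map $T_B\to T_C$ induced by $V[B]\subset V[C]$.

Choose a cofinal chain $B_0\subset B_1\subset\cdots$ in $s(\mathcal U_H)$ such that each $B_{j+1}\setminus B_j$ contains a free orbit. Let $E$ be the reduced mapping telescope of the spheres $S^{V[B_j]}$. Then $T=(E\wedge W)/\Sigma_n$ is the mapping telescope of the $T_{B_j}$. As $S^B$ is invertible and $\mathbb S^k$ is compact, we obtain
\[
\Pi_k^\phi(P_n;A)\cong\colim_j\hat\pi_k^H(T_{B_j})\cong\hat\pi_k^H(T).
\]
By Theorem~\ref{thm:hausmann}(2), it now suffices to show that $T(C)$ is $L$-equivariantly contractible for all $L\subset H$ and all finite $L$-sets $C$.

Let $\Gamma\subset L\times\Sigma_n$ be a subgroup, and consider $(E\wedge W(C))^\Gamma=E^\Gamma\wedge W(C)^\Gamma$. If $\Gamma$ meets $\Sigma_n$ non-trivially, then $W(C)^\Gamma=*$. Otherwise $\Gamma$ projects injectively to $H$, so it acts freely on any free $H$-orbit $F$. Thus
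\[
\dim V[F]^\Gamma=(n-1)\cdot|F/\Gamma|>0.
\]
In this case $E^\Gamma$ is a telescope of spheres of strictly increasing dimensions, so it is contractible.

All fixed point spaces of $E\wedge W(C)$ are therefore contractible. This space has the homotopy type of a based $(L\times\Sigma_n)$-CW complex, so it is equivariantly contractible by the equivariant Whitehead theorem. The contraction descends to the quotient $T(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Being an enriched left adjoint, $\PP$ preserves tensors, so $(\Sigma^\infty\PP M)(A)=\PP(S^A\wedge M)$. The underlying spectrum of modules of $\Sigma^\infty\PP M$ is therefore $\bigvee_{n\ge1}P_n$, and $\theta$ is the projection to $P_1=\Sigma^\infty M$. The groups $\Pi_k^\phi(\blank;A)$ take wedges to direct sums by Theorem~\ref{thm:hausmann}(3) and~(4). So $\theta$ is a $\Pi_*$-isomorphism by Proposition~\ref{prop:vanishing}, and hence a stable equivalence by Theorem~\ref{thm:detection}.
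\end{proof}

\end{document}
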